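\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\cDT}{\mathcal{DT}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ind}{Ind}
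\DeclareMathOperator{\DT}{DT}

\title[Splitting the categorical wall-crossing formula]{Splitting the categorical wall-crossing formula on the resolved conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda categorified the Nagao--Nakajima wall-crossing formula on the resolved conifold by semiorthogonal decompositions with binomial multiplicities. We prove that, under an explicit deformation of the super-potential, they become orthogonal decompositions in which each binomial coefficient is replaced by the derived category of a Grassmannian. As a consequence, we determine the Euler form of the undeformed categorical Pandharipande--Thomas invariant, and show that it recovers the refined PT invariant. The deformation is necessary: the undeformed category is always indecomposable, and in degree at least two it has no full strong exceptional collection, except possibly for the two smallest Euler characteristics. The splitting into Grassmannians extends to a general deformation of any symmetric quiver with super-potential.
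\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and summary}
In this paper, we strengthen the categorical wall-crossing formula on the resolved conifold by studying how its summands are glued together.

Nagao and Nakajima~\cite{NN} showed that the generating series of Donaldson--Thomas (DT) invariants of the resolved conifold acquires the $m$-th power of a binomial at the $m$-th wall. Toda~\cite{Tod} lifted this to a semiorthogonal decomposition in which certain categories occur $\binom{m}{l}$ times. By iteration, he obtained a full exceptional collection in the categorical Pandharipande--Thomas (PT) invariant. These results count the summands, but leave open the morphisms in the non-vanishing direction. For instance, such a count does not distinguish $\mathbb{P}^{m-1}$ from $m$ points. The motivic wall-crossing formula~\cite{MMNS} suggests that $\binom{m}{l}$ should be the shadow of a Grassmannian.

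We make this precise. We put Toda's decomposition into a family over $\A^1$, all of whose other members are \emph{orthogonal} sums of tensor products with derived categories of Grassmannians. In this family his exceptional objects become Kapranov's vector bundles. This yields the Euler pairing of any two of them in the original category. We also show that the original category itself does not split.

\subsection{Categorical PT theory on the resolved conifold}
Let $X$ be the total space of $\oO_{\mathbb{P}^1}(-1)^{\oplus 2}$, with zero section $C$. Let $P_n(X,\beta)$ be the moduli space of stable pairs~\cite{PT} of class $\beta[C]$ and Euler characteristic $n$. A representation of the framed conifold quiver with dimension vector $v=(v_0,v_1)$ consists of
\[
e\in V_0,\quad A_1,A_2\colon V_0\to V_1,\quad B_1,B_2\colon V_1\to V_0,\qquad \dim V_i=v_i.
\]
For a generic stability parameter $\theta\in\mathbb{R}^2$, the $\theta$-stable representations form a smooth quasi-projective variety $M^{\theta}(v)$. For $t\in\C$ we consider the functions
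\begin{equation}\label{intro:w}
w=\Tr(A_1B_1A_2B_2-A_1B_2A_2B_1),\quad \mu=\Tr(A_1B_2-A_2B_1),\quad w_t=w+t\mu .
\end{equation}
For $M=M^{\theta}(n,n-\beta)$ with $\theta$ in the PT chamber, the critical locus of $w$ is $P_n(X,\beta)$ by~\cite{NN}. We collect the $\Z/2$-graded categories of matrix factorizations at all critical values:
\[
\cDT_t(n,\beta):=\bigoplus_{\gamma\in\C}\MF(M,w_t-\gamma).
\]
The only critical value of $w$ is zero, so $\cDT_0(n,\beta)$ is the categorical PT invariant $\cDT(P_n(X,\beta))$ of~\cite{Tod}.

Let $\Gr(m,l)$ be the Grassmannian of $l$-dimensional quotients of $\C^m$, with universal quotient $\qQ$. For a subset $J=\{x_1<\cdots<x_l\}$ of $[m]:=\{0,\ldots,m-1\}$, we put
\begin{equation}\label{intro:j}
j_i:=x_i-i+1,\qquad 0\le j_1\le\cdots\le j_l\le m-l,
\end{equation}
and write $\Sigma^J$ for the Schur functor of the partition $(j_l,\ldots,j_1)$. For $J'=\{x'_1<\cdots<x'_l\}$ we set
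\[
b_m(J,J'):=\det\left(\binom{m-1+x'_k-x_i}{m-1}\right)_{1\le i,k\le l},
\]
and we set $b_m(J,J'):=0$ if $|J|\ne|J'|$. Let $\mathbb{I}_{n,\beta}$ be the set of sequences $I=(I_m\subset[m])_{m\ge1}$ with $\sum_m|I_m|\cdot(m,1)=(n,\beta)$. We put $c(I):=\sum_m|I_m|\binom{m}{2}$.

\begin{thm}\emph{(Corollary~\ref{cor:main})}\label{intro:PT}
For each $I\in\mathbb{I}_{n,\beta}$ there is a factorization $E_I$ of $w_t+c(I)t^2$ on $M\times\A^1$, whose fibers $E_I^t\in\cDT_t(n,\beta)$ have the following properties.
\begin{enumerate}
\item For every $t\in\C$ they form a full exceptional collection, in an order independent of $t$.
\item For $t\ne0$ there is an equivalence
\[
\cDT_t(n,\beta)\simeq\bigoplus_{\sum_m l_m\cdot(m,1)=(n,\beta)}\MF\Big(\prod_{m\ge1}\Gr(m,l_m),\,0\Big)
\]
which sends $E_I^t$ to $\boxtimes_m\Sigma^{I_m}\qQ$.
\item For every $t$, and in particular in $\cDT(P_n(X,\beta))$, we have
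\[
\chi(E_I^t,E_{I'}^t)=\prod_{m\ge1}b_m(I_m,I'_m).
\]
\end{enumerate}
\end{thm}

The case $t=0$ of (1) is~\cite[Theorem~1.1]{Tod}. The remaining assertions are the contribution of this paper. By (3), the lattice $K_0(\cDT(P_n(X,\beta)))$ is isometric to the orthogonal sum of the lattices $K_0(\prod_m\Gr(m,l_m))$.

The number of exceptional objects gives the numerical PT invariant up to sign. The Euler form gives its refinement~\cite{IKV,MMNS}. Let $\mathsf{S}$ be the Serre operator on $K_0(\cDT(P_n(X,\beta)))$, defined by $\chi(a,b)=\chi(b,\mathsf{S}a)$.

\begin{cor}\emph{(Subsection~\ref{subsec:Euler})}\label{intro:refined}
The operator $(-1)^{n+\beta}\mathsf{S}$ is unipotent. Let $k_1,k_2,\ldots$ be the sizes of its Jordan blocks, and put $P_{n,\beta}(y):=(-1)^{n+\beta}\sum_i\frac{y^{k_i}-y^{-k_i}}{y-y^{-1}}$. Then
\[
\sum_{n,\beta}P_{n,\beta}(y)q^nz^{\beta}=\prod_{m\ge1}\prod_{x=0}^{m-1}\left(1-y^{2x-m+1}(-q)^mz\right).
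\]
\end{cor}

In view of (3), one may hope that (2) holds at $t=0$ as well, or at least that some full exceptional collection of $\cDT(P_n(X,\beta))$ is strong. Both hopes fail. Let $n_{\beta}$ be the sum of the first $\beta$ terms of $1,2,2,3,3,3,\ldots$. This is the least $n$ for which $P_n(X,\beta)$ is non-empty.

\begin{thm}\emph{(Subsection~\ref{subsec:nonsplit})}\label{intro:nonsplit}
\begin{enumerate}
\item For no $(n,\beta)$ is $\cDT(P_n(X,\beta))$ an orthogonal sum of two non-zero subcategories.
\item Suppose that $\beta\ge2$ and $n\ge n_{\beta}+2$. Then every full exceptional collection of $\cDT(P_n(X,\beta))$ contains objects $F,F'$ with $\Hom^0(F,F')\cong\Hom^1(F,F')\ne0$. In particular, none of these collections is strong.
\end{enumerate}
\end{thm}

For example, $\cDT(P_4(X,2))$ is an indecomposable degeneration of the category of $\mathbb{P}^2\sqcup\mathrm{pt}$, with the same Euler form.

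\subsection{Orthogonal wall-crossing formula}
For $m\ge1$, let $W_m=\mathbb{R}_{>0}(1-m,m)$ be the $m$-th wall, and put $s_m=(m,m-1)$. Let $C_m$ be the chamber between $W_m$ and $W_{m+1}$, and let $C_0$ be the first quadrant. For generic $\theta\in C_m$ we set
\[
\dD_m^t(v):=\bigoplus_{\gamma\in\C}\MF(M^{\theta}(v),w_t-\gamma).
\]
In Subsection~\ref{subsec:functors} we extend Toda's Hall product functors to families
\[
\Upsilon_J^t\colon\dD_{m-1}^t(v-|J|s_m)\to\dD_m^t(v),\qquad J\subset[m].
\]
By~\cite[Theorem~1.2]{Tod}, the functors $\Upsilon_J^0$ are fully faithful and their images form a semiorthogonal decomposition. The following is our main result, from which Theorem~\ref{intro:PT} follows by iteration.

\begin{thm}\emph{(Theorem~\ref{thm:split}, Corollary~\ref{cor:main})}\label{intro:wcf}
For $t\ne0$ there is an equivalence
\[
\bigoplus_{l=0}^m\MF(\Gr(m,l),0)\otimes\dD_{m-1}^t(v-ls_m)\stackrel{\sim}{\to}\dD_m^t(v)
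\]
which sends $\Sigma^J\qQ\otimes P$ to $\Upsilon_J^t(P)$. For every $t$, including $t=0$, we have
\begin{equation}\label{intro:chi}
\chi(\Upsilon_J^tP,\Upsilon_{J'}^tP')=
\begin{cases}b_m(J,J')\cdot\chi(P,P'),&|J|=|J'|,\\0,&|J|\ne|J'|.\end{cases}
\end{equation}
\end{thm}

The appearance of Grassmannians is not special to the conifold. In Theorem~\ref{thm:general} we show that, after a general deformation of an arbitrary super-potential on a symmetric quiver, the framed DT categories in all chambers are sums of categories of products of Grassmannians, up to a Clifford factor. If the original critical loci are proper, the components that converge to them account for the whole DT generating series.

There are two limitations. At $t=0$ we determine the Euler characteristics of the spaces $\Hom^{\ast}(E_I^0,E_{I'}^0)$, but not their dimensions. For other quivers we make no claim about the Euler form at $t=0$.

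\subsection{Outline of the proof of Theorem~\ref{intro:wcf}}
For $t\ne0$, the critical equations of $w_t$ are the defining relations of the Lie superalgebra $\mathfrak{osp}(1|2)$, whose finite dimensional modules are semisimple. The sheaves $\oO_C(m-1)$ deform to simple modules, and the extensions between them disappear. A stable framed module then amounts to a quotient of $\C^m$ for each $m$, so the critical locus is a disjoint union of products of Grassmannians.

Near each component, Luna's slice theorem and Kn\"orrer periodicity reduce the Hall product to a push-forward from a flag variety, which is computed by the Borel--Weil theorem. To return to $t=0$, we use properness of the critical loci over $\A^1$ when two objects have the same critical value, and a Bockstein operator when they do not.

\subsection{Related works}
The closest work is~\cite{Tod}, whose main theorem we use as an input at $t=0$. Categorical wall-crossing formulas have since been proved by P\u{a}durariu and Toda for points on $\C^3$~\cite{PaT1}, for DT/PT quivers~\cite{PaT2} and for a class of framed symmetric quivers~\cite{PaT3}. Bu, P\u{a}durariu and Toda~\cite{BPT} construct decompositions by Hall induction for a broad class of stacks. These works identify the summands and their order. To our knowledge, the Euler form of the PT categories of $X$ has not been computed before.

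Mass deformations such as $w_t$ are familiar in physics. Matrices of size $m\times(m-1)$ describe the vacua of mass-deformed M2-brane theories~\cite{GRVV}, and are related to $\mathfrak{osp}(1|2)$ in~\cite{NP}. Explaining an enumerative invariant by deforming to a rigid or semisimple situation is also an established idea. Bryan, Katz and Leung~\cite{BKL} use it for contractible curves, and Hua and Toda~\cite{HT} for contraction algebras. Davison~\cite{Dav} proves positivity of BPS invariants of finite dimensional Jacobi algebras, which is related to the numerical part of Theorem~\ref{thm:general}.

\subsection{Notation and convention}
We work over $\C$. All dg-categories are $\Z/2$-graded, and we pass to idempotent completions, also when forming tensor products. This does not change a category with a full exceptional collection. We write $\chi(E,F)=\dim\Hom^0(E,F)-\dim\Hom^1(E,F)$. An exceptional collection is \emph{strong} if $\Hom^1$ vanishes between all of its members. The total dimension of a dimension vector $v$ is denoted by $|v|$. Statement numbers in~\cite{Tod} refer to the arXiv version.

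\section{Preliminary}
In this section, we collect the facts on factorizations and Grassmannians that will be used later.

\subsection{Categories of factorizations}
For a function $w$ on a regular quotient stack $\yY$, let $\MF(\yY,w)$ be the category of coherent factorizations of $w$ (see~\cite[Section~2.1]{Tod}). We use the following standard properties.
\begin{itemize}
\item[(F1)] The category $\MF(\yY,w)$ is an orthogonal sum over the connected components of $\Crit(w)\cap w^{-1}(0)$. Each summand is unchanged under a flat pull-back which identifies the formal neighborhoods of that component. See~\cite[Theorem~2.10]{Orl}, and~\cite[Lemma~6.4]{Tod} for its equivariant use. In particular, $\yY$ may be replaced by any open neighborhood of $\Crit(w)$.
\item[(F2)] On a smooth quasi-projective variety, coherent factorizations are represented by factorizations of vector bundles. Morphisms between the latter are computed by \v{C}ech complexes for a finite affine cover~\cite{LP}.
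\item[(F3)] On a smooth variety, the support of $E$ is the closed subset of $\Crit(w)$ formed by the points $x$ with $\Hom^{\ast}(E,\oO_x)\ne0$. For $x\in\Crit(w)\cap w^{-1}(0)$, the algebra $\Hom^{\ast}(\oO_x,\oO_x)$ is the Clifford algebra of the Hessian at $x$~\cite{Dyc}.
\end{itemize}

\subsection{Kn\"orrer periodicity and attracting loci}
Let $G$ be a reductive group, let $F$ and $L$ be $G$-representations, and let $q$ be the natural quadratic form on $L\oplus L^{\vee}$. The tensor product with the structure sheaf of $L^{\vee}$ gives the Kn\"orrer equivalence
\[
\Phi\colon\MF([F/G],0)\stackrel{\sim}{\to}\MF([(F\oplus L\oplus L^{\vee})/G],q).
\]
The same holds over invariant open subsets of $F$.

A one parameter subgroup $\lambda$ of $G$ defines, for each of these stacks $\yY$, the fixed and attracting stacks $\yY^{\lambda=0}\leftarrow\yY^{\lambda\ge0}\to\yY$. We write $\Ind_{\lambda}$ for the pull-back followed by the push-forward. Let $\Phi^{\lambda}$ be the Kn\"orrer equivalence for the fixed stacks. By~\cite[Proposition~2.5]{Tod}, there is a functorial isomorphism
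\begin{equation}\label{eq:Kn}
\Ind_{\lambda}\Phi^{\lambda}\left(\fF\otimes\det(L^{\lambda>0})^{\vee}\right)\cong\Phi(\Ind_{\lambda}\fF)[\dim L^{\lambda>0}].
\end{equation}

\subsection{Grassmannians}
By Kapranov~\cite{Kap}, the bundles $\Sigma^J\qQ$ for $J\subset[m]$ with $|J|=l$ form a full strong exceptional collection on $\Gr(m,l)$. The space $\Hom(\Sigma^J\qQ,\Sigma^{J'}\qQ)$ is the skew Schur power of $\C^m$ associated with the two partitions. In particular it vanishes unless $j_i\le j'_i$ for all $i$, and the Jacobi--Trudi formula gives
\begin{equation}\label{eq:Kap}
\chi(\Sigma^J\qQ,\Sigma^{J'}\qQ)=b_m(J,J').
\end{equation}

Let $U=U_1\oplus\cdots\oplus U_l$ be a sum of lines, and let $\lambda$ act on $U_i$ with weight $l+1-i$. For the stack $B\GL(U)$, the Borel--Weil theorem reads
\begin{equation}\label{eq:BW}
\Ind_{\lambda}(U_1^{j_1}\otimes\cdots\otimes U_l^{j_l})\cong\Sigma^JU.
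\end{equation}

\section{Quivers with semisimple super-potentials}
In this section, we compute the DT categories of a framed symmetric quiver whose Jacobi algebra has only semisimple modules in the relevant dimensions.

\subsection{Moduli stacks of framed representations}
Let $Q$ be a symmetric quiver, that is, there are as many arrows $i\to j$ as arrows $j\to i$. We fix $f\in\Z_{\ge0}^{Q_0}$. For a dimension vector $v$, let $R_Q(v)$ be the space of representations on vector spaces $V_i$ with $\dim V_i=v_i$, and let $G(v)=\prod_i\GL(V_i)$. We set
\[
\mM(v)=[R_Q(v)/G(v)],\qquad\mM^{\dag}(v)=\Big[\Big(R_Q(v)\oplus\bigoplus_iV_i^{\oplus f_i}\Big)\Big/G(v)\Big].
\]
Both stacks have the good moduli space $M_0(v)=R_Q(v)/\!\!/G(v)$, whose points are the semisimple representations.

Let $\theta\in\mathbb{R}^{Q_0}$. A framed representation $(R,e)$ is \emph{$\theta$-semistable} if every subrepresentation $R'\subset R$ has $\theta(R')\le0$, and also has $\theta(R/R')\ge0$ when it contains the framing vectors $e$. This is King's condition~\cite{Kin} for the framed quiver. We denote the semistable loci by $\mM^{\dag,\theta}(v)$ and, when $\theta(v)=0$, by $\mM^{\theta}(v)$. We call $\theta$ \emph{generic} if its coordinates are linearly independent over $\mathbb{Q}$. In that case $M^{\theta}(v):=\mM^{\dag,\theta}(v)$ is a smooth variety, projective over $M_0(v)$.

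A super-potential $W$ of $Q$ defines the function $\Tr W$, which does not involve the framing. Its critical points are the framed $(Q,W)$-representations, that is, framed modules over the Jacobi algebra. We put
\[
\dD^{\theta}(v,W):=\bigoplus_{\gamma\in\C}\MF(\mM^{\dag,\theta}(v),\Tr W-\gamma).
\]

\begin{defi}
We say that $W$ is \emph{$d$-semisimple} if $\Ext^1_{(Q,W)}(S,S')=0$ for all simple $(Q,W)$-representations $S,S'$ of total dimension at most $d$.
\end{defi}

\subsection{Descriptions of formal fibers}
Suppose that $W$ is $d$-semisimple and that $|v|\le d$. Then every $(Q,W)$-representation of dimension vector $v$ is rigid, and has the form
\[
R=\bigoplus_SU_S\otimes S,\qquad l_S:=\dim U_S,
\]
where $S$ runs over distinct simple representations. By rigidity there are finitely many such $R$. We put $f(S)=\sum_if_i\dim S_i$ and
\[
G_R=\prod_S\GL(U_S),\qquad F_R=\bigoplus_S\Hom(\C^{f(S)},U_S),
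\]
\[
N_R=\Ext^1_Q(R,R)=\bigoplus_{S,S'}\Hom(U_S,U_{S'})\otimes\Ext^1_Q(S,S').
\]
Thus $F_R$ is the space of framings of $R$. Let $F_R^{\theta}\subset F_R$ be the open set of $\theta$-semistable framings. Let $\widehat{N}_R$ be the base change of $N_R$ to the completed local ring of $N_R/\!\!/G_R$ at the origin.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item The base change of $\mM^{\dag}(v)$ to the completed local ring of $M_0(v)$ at $R$ is isomorphic to $[(\widehat{N}_R\times F_R)/G_R]$. The isomorphism can be chosen so that $\Tr W-\Tr W(R)$ becomes any prescribed non-degenerate invariant quadratic form $q$ on $N_R$.
\item If $\theta(S)>0$ for some summand $S$ of $R$, then $F_R^{\theta}=\emptyset$. Otherwise $F_R^{\theta}$ consists of the framings for which $\C^{f(S)}\to U_S$ is surjective whenever $\theta(S)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The orbit of $R$ is closed, so Luna's slice theorem gives an isomorphism of the stated form, under which $\Tr W$ is a function on $\widehat{N}_R$. The kernel of its Hessian is $\Ext^1_{(Q,W)}(R,R)=0$. By the equivariant Morse lemma~\cite[Lemma~6.8]{Tod}, the function becomes a constant plus a non-degenerate quadratic form after an equivariant change of coordinates. Two such forms differ by an equivariant self-adjoint automorphism. A square root of this automorphism which is a polynomial in it carries one form to the other.

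(2) The subrepresentations of $R$ are the sums $\bigoplus_SU'_S\otimes S$ with $U'_S\subset U_S$. Such a sum contains the framing vectors if and only if each $U'_S$ contains the image of $\C^{f(S)}$. The assertion now follows from the definition.
\end{proof}

Let $\epsilon(R)\in\{0,1\}$ be the parity of $\dim N_R$. We write $u$ for the coordinate of $\A^1$, and set $u=0$ on $\A^0$.

\begin{prop}\label{prop:local}
The critical locus of $\Tr W$ on $\mM^{\dag,\theta}(v)$ is $\bigsqcup_R[F_R^{\theta}/G_R]$. There is a corresponding orthogonal decomposition
\[
\dD^{\theta}(v,W)=\bigoplus_R\dD_R^{\theta},\qquad\dD_R^{\theta}\simeq\MF([F_R^{\theta}/G_R]\times\A^{\epsilon(R)},u^2).
\]
If all summands $S$ of $R$ have $\theta(S)<0$, then $[F_R^{\theta}/G_R]$ is the variety
\[
\Gr_R:=\prod_S\Gr(f(S),l_S).
\]
\end{prop}

\begin{proof}
The statements on the critical locus follow from Lemma~\ref{lem:local}. By that lemma and (F1), we have the decomposition, with
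\begin{equation}\label{eq:DR}
\dD_R^{\theta}\simeq\MF([(N_R\times F_R^{\theta})/G_R],q).
\end{equation}
Since $Q$ is symmetric, $\Ext^1_Q(S,S')$ and $\Ext^1_Q(S',S)$ have the same dimension. Hence $N_R\cong L\oplus L^{\vee}$ for some $G_R$-representation $L$, provided that every $\Ext^1_Q(S,S)$ has even dimension. In this case, which is the only one needed for the conifold, we conclude by Kn\"orrer periodicity.

In general, put $\epsilon=\epsilon(R)$. The category (\ref{eq:DR}) is unchanged if we add $2\epsilon$ invariant variables to $N_R$ and their squares to $q$. The even dimensional quadratic space $N_R\oplus\C^{\epsilon}$ has a $G_R$-equivariant spinor module, because every central extension of $G_R$ by $\C^{\ast}$ splits. So the kernel of its Kn\"orrer equivalence is equivariant. Removing $N_R\oplus\C^{\epsilon}$ by this equivalence leaves $(\A^{\epsilon},u^2)$.
\end{proof}

\subsection{General deformations of a super-potential}
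Suppose that $\theta$ is generic and that the critical locus of $\Tr W$ on $M^{\theta}(v)$ is proper. We then denote the degree of its virtual class by $\DT^{\theta}(v)$.

\begin{thm}\label{thm:general}
Let $W$ be any super-potential of a symmetric quiver $Q$, and fix $f$ and $d$. Let $W'$ be a general super-potential of degree at most $D$, where $D\gg0$.
\begin{enumerate}
\item For all but finitely many $t\in\C$, the following holds for every generic $\theta$ and every $v$ with $|v|\le d$:
\[
\dD^{\theta}(v,W+tW')\simeq\bigoplus_R\MF(\Gr_R\times\A^{\epsilon(R)},u^2).
\]
Here $R$ has dimension vector $v$, and runs over the direct sums of simple $(Q,W+tW')$-representations $S$ with $\theta(S)<0$.
\item Fix a generic $\theta$, and suppose that $\Crit(\Tr W)\subset M^{\theta}(v)$ is proper for all $|v|\le d$. For small real $t>0$, there is a subset $\Omega$ of the simple representations in (1) with the following property. As $t\to0$, the component $\Gr_R$ converges into $\Crit(\Tr W)$ if all summands of $R$ lie in $\Omega$, and leaves every compact set otherwise. Moreover, up to terms of degree greater than $d$,
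\[
\sum_v\DT^{\theta}(v)q^v=\prod_{S\in\Omega}\left(1-(-1)^{f(S)}q^{\dim S}\right)^{f(S)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:generic}, the $d$-semisimple super-potentials contain a dense open subset of those of degree at most $D$. A general line through $W$ meets this open subset, so (1) follows from Proposition~\ref{prop:local}.

For small $t>0$, the simple representations in (1) move along finitely many algebraic arcs in the affine varieties $M_0(\dim S)$. Each arc either has a limit as $t\to0$ or leaves every compact set. Let $\Omega$ be the set of arcs of the first kind. The direct sum maps between the varieties $M_0(v)$ are finite~\cite[Lemma~2.1]{MR}, and $M^{\theta}(v)\to M_0(v)$ is proper. Therefore $\Gr_R$ stays in a compact set if all summands of $R$ lie in $\Omega$, and leaves every compact set otherwise. In the first case its limit points are critical points of $\Tr W$.

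Take a relatively compact analytic neighborhood of $\Crit(\Tr W)$. For small $t$, the differential of $\Tr(W+tW')$ has no zero on its boundary. So the degree of the localized Euler class of this differential on the neighborhood is independent of $t$. At $t=0$ it is $\DT^{\theta}(v)$. For $t>0$ it is the sum of $(-1)^{\dim\Gr_R}e(\Gr_R)$ over the convergent components. The formula follows, since $(-1)^{l(a-l)}e(\Gr(a,l))=(-1)^{l(a-1)}\binom{a}{l}$.
\end{proof}

\section{Deformation of categorical DT theory on the resolved conifold}
In this section, we prove the results stated in the introduction. From now on $Q$ is the conifold quiver, $f=(1,0)$, and $w_t$ is given by (\ref{intro:w}). A \emph{$w_t$-module} is a critical point of $w_t$ in some $\mM(v)$.

\subsection{The deformed conifold algebra}
\begin{lem}\label{lem:osp}
For $t\ne0$, every $w_t$-module is semisimple. For each $m\ge1$ there is exactly one simple module $S_m^t$ of dimension vector $s_m=(m,m-1)$, and exactly one of dimension vector $(m-1,m)$. There are no other simple modules. Moreover
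\[
w_t(S_m^t)=-\binom{m}{2}t^2.
\]
\end{lem}

\begin{proof}
Consider the odd operators $x=A_1+B_1$ and $y=A_2+B_2$ on $V_0\oplus V_1$. The four equations $dw_t=0$ are the components of
\[
[x^2,y]=-tx,\qquad[y^2,x]=ty.
\]
With $H=t^{-1}(xy+yx)$, they become $[H,x]=x$ and $[H,y]=-y$. This is the standard presentation of the enveloping algebra of $\mathfrak{osp}(1|2)$. Its finite dimensional graded modules are semisimple~\cite{DH}. Up to a change of parity, the simple ones are indexed by $k\ge0$. They have a basis $e_0,\ldots,e_{2k}$ of alternating parity, with
\begin{equation}\label{eq:simple}
xe_r=e_{r+1},\qquad ye_{2i}=ti\,e_{2i-1},\qquad ye_{2i+1}=t(i-k)e_{2i}.
\end{equation}
The module $S_m^t$ is the one with $k=m-1$ and $e_0\in V_0$. On it, $xy-yx$ acts on $V_1$ by the scalar $-tm$. Hence $\mu=\Tr_{V_1}(xy-yx)=-tm(m-1)$. At a critical point, Euler's identity gives $4w+2t\mu=0$, so that $w_t=t\mu/2$.
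\end{proof}

Thus the previous section applies to $w_t$ for all $t\ne0$ and all $v$. The Euler form of $Q$ gives
\begin{equation}\label{eq:h}
\dim\Ext^1_Q(S_m^t,S_m^t)=2h,\qquad h:=m^2-m,
\end{equation}
and likewise in dimension $(m-1,m)$. So no Clifford factor occurs.

Let $\theta\in C_m$. Then $\theta(s_k)<0$ for $k\le m$, and $\theta$ is positive on all the other simple modules. Hence for $t\ne0$ we have
\begin{equation}\label{eq:chamber}
\dD_m^t(v)=\bigoplus_R\dD_R^{\theta},\qquad R=\bigoplus_{k\le m}(S_k^t)^{\oplus l_k},\qquad\Gr_R=\prod_{k\le m}\Gr(k,l_k).
\end{equation}

\begin{rmk}
Proposition~\ref{prop:local} describes the categories for $t\ne0$ in all the other chambers as well, including the DT and non-commutative chambers. No simple $w_t$-module has dimension vector $(k,k)$, so crossing the line $\theta_0+\theta_1=0$ has no effect. Thus the deformation retains the curve factors in Szendr\H{o}i's product formula~\cite{Sz}, and loses the MacMahon factors.
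\end{rmk}

At $t=0$ we use the following facts from~\cite{NN} (see~\cite[Sections~5.3, 5.10]{Tod}).
\begin{itemize}
\item The semistable framed $w_0$-modules do not depend on $\theta\in C_m$. For $m=0$ there are none unless $v=0$.
\item For $\theta\in W_m$, the only $\theta$-stable unframed $w_0$-module corresponds to $\oO_C(m-1)$. It has dimension vector $s_m$, and $A_1=A_2=0$.
\item For fixed $v=(n,n-\beta)$, the PT chamber is $C_m$ with $m\gg0$.
\end{itemize}

Let $Z\subset M^{\theta}(v)\times\A^1$ be the closed set of pairs $(p,t)$ such that $p$ is a critical point of $w_t$. By the above, $Z$ is the same for all generic $\theta\in C_m$. By (F1), the categories $\dD_m^t(v)$ and
\[
\dD_m(v;c):=\MF(M^{\theta}(v)\times\A^1,w_t+ct^2),\qquad c\in\C,
\]
are therefore independent of such $\theta$.

\begin{lem}\label{lem:proper}
For generic $\theta\in C_m$, the fiber of $Z$ over $t=0$ lies over the origin of $M_0(v)$, and $Z$ is proper over $\A^1$.
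\end{lem}

\begin{proof}
We prove the first claim by induction on $m$, the case $m=0$ being clear. A framed $w_0$-module which is stable in $C_m$ is semistable on $W_m$. Its Jordan--H\"older factors there are copies of a module with $A_1=A_2=0$, together with one stable framed module. The latter is also stable in $C_{m-1}$. So the traces of all non-trivial cycles vanish.

By (\ref{eq:simple}), each $R$ in (\ref{eq:chamber}) depends polynomially on $t$. Thus $Z$ lies over finitely many sections of $M_0(v)\times\A^1\to\A^1$. The second claim follows, since $M^{\theta}(v)$ is projective over $M_0(v)$.
\end{proof}

\subsection{Wall-crossing functors in a family}\label{subsec:functors}
We fix $\theta\in W_m$, and generic parameters $\theta_+\in C_m$ and $\theta_-\in C_{m-1}$ close to it. Let $\chi_0$ be the line bundle $\det V_0\otimes(\det V_1)^{-1}$. The functors are built from two ingredients.

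The first is a factorization on $\mM^{\theta}(s_m)\times\A^1$. The pairs $(B_1,B_2)$ have an open orbit. Over it lies an open substack
\[
\uU\cong\Hom(V_0,V_1)^{\oplus2}\times B\C^{\ast}\subset\mM^{\theta}(s_m),
\]
which contains $\Crit(w)$, and on which $w$ is a perfect pairing $\langle A_1,A_2\rangle$. See the proof of~\cite[Lemma~5.6]{Tod}. The function $\mu$ is linear on $\uU$, so $w_t$ has a unique critical point $(tA_1^0,tA_2^0)$ there. For $t\ne0$, Lemma~\ref{lem:osp} shows that $S_m^t$ is the only $\theta$-semistable $w_t$-module of dimension vector $s_m$. Hence $\uU$ contains $\Crit(w_t)$ for every $t$, and
\[
w_t+\tbinom{m}{2}t^2=\langle A_1-tA_1^0,\,A_2-tA_2^0\rangle\qquad\text{on }\uU\times\A^1.
\]
Let $K$ be the structure sheaf of the closure of $\{A_2=tA_2^0\}$ in $\mM^{\theta}(s_m)\times\A^1$. It is a factorization of $w_t+\binom{m}{2}t^2$. By (F1) and Kn\"orrer periodicity, $K^t\boxtimes(-)$ is an equivalence onto the part of $\C^{\ast}$-weight zero, for every $t$. Note that $\chi_0$ has weight one on $\mM^{\theta}(s_m)$.

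The second ingredient is the window theorem~\cite{HL,BFK}. For each Kempf--Ness stratum of $\mM^{\dag,\theta}(v')$ with respect to $\theta_-$, one chooses an interval of a prescribed length. The factorizations whose weights on the centers of the strata lie in these intervals form a thick subcategory, and its restriction to $M^{\theta_-}(v')$ is an equivalence. This holds for any potential, and also after taking the product with $\A^1$. We use the intervals which define the subcategory $\mathbb{W}^{\theta_-}_{\mathrm{glob}}(v')\otimes\chi_0^k$ of~\cite[Section~5.6]{Tod}, and denote the inverse of the restriction by $\iota_k$. The weight conditions are preserved by restriction to a fiber over $\A^1$, so $\iota_k$ commutes with this restriction.

Let $J\subset[m]$ with $|J|=l$, and let $j_i$ and $h$ be as in (\ref{intro:j}) and (\ref{eq:h}). We define
\begin{equation}\label{eq:Ups}
\Upsilon_J(P):=\Big((K\otimes\chi_0^{j_1+h})\ast(K\otimes\chi_0^{j_2+3h})\ast\cdots\ast(K\otimes\chi_0^{j_l+(2l-1)h})\ast\iota_{j_l+2lh}(P)\Big)\Big|_{M^{\theta_+}(v)},
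\end{equation}
where the index of $\iota$ is zero if $l=0$. Here $\ast$ is the categorified Hall product relative to $\A^1$. In other words, it is the functor $\Ind_{\lambda}$ from $\mM^{\theta}(s_m)^{l}\times\mM^{\dag,\theta}(v-ls_m)$ to $\mM^{\dag,\theta}(v)$, where $\lambda$ has weights $l,\ldots,1,0$ on the factors. We obtain functors
\[
\Upsilon_J\colon\dD_{m-1}(v-ls_m;c)\to\dD_m\left(v;c+l\tbinom{m}{2}\right).
\]
The same formula with $K^t$ in place of $K$ defines $\Upsilon_J^t$. By base change, $\Upsilon_J(P)^t\cong\Upsilon_J^t(P^t)$.

We order the subsets $J\subset[m]$ by the lexicographic order of the sequences $(j_1,\ldots,j_l,-1,-1,\ldots)$. In this notation, Toda's theorem is the following.

\begin{thm}\emph{(\cite[Theorem~5.16]{Tod})}\label{thm:Toda}
The functors $\Upsilon_J^0$ for $J\subset[m]$ are fully faithful, and their images generate $\dD_m^0(v)$. There are no non-zero morphisms from the image of $\Upsilon_J^0$ to that of $\Upsilon_{J'}^0$ if $J\succ J'$.
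\end{thm}

\subsection{Splitting of the wall-crossing formula}
\begin{thm}\label{thm:split}
For $t\ne0$ there is an equivalence
\[
\Psi\colon\bigoplus_{l=0}^m\MF(\Gr(m,l),0)\otimes\dD_{m-1}^t(v-ls_m)\stackrel{\sim}{\to}\dD_m^t(v)
\]
such that $\Psi(\Sigma^J\qQ\otimes P)\cong\Upsilon_J^t(P)$ for all $J$ and $P$.
\end{thm}

\begin{proof}
Every $R$ in (\ref{eq:chamber}) is uniquely of the form $R=R'\oplus(U\otimes S_m^t)$, where $R'$ is a sum of modules $S_k^t$ with $k<m$. Put $l=\dim U$, so that $\Gr_R=\Gr(m,l)\times\Gr_{R'}$. It suffices to construct, for each $R$, an equivalence
\[
\MF(\Gr(m,l),0)\otimes\dD_{R'}^{\theta_-}\stackrel{\sim}{\to}\dD_R^{\theta_+}
\]
with the stated property. Let $P\in\dD_{R'}^{\theta_-}$ and $|J|=l$.

\emph{Step 1: the window lift.}
By Lemma~\ref{lem:local}~(2) we have $F_{R'}^{\theta}=F_{R'}^{\theta_-}$. So the restriction $\dD_{R'}^{\theta}\to\dD_{R'}^{\theta_-}$ is an equivalence, whose inverse we denote by $P\mapsto\widetilde{P}$. Decompose $\iota_k(P)$ according to Proposition~\ref{prop:local}. Each component other than the one in $\dD_{R'}^{\theta}$ lies in the window and restricts to zero, and therefore vanishes. Hence $\iota_k(P)\cong\widetilde{P}$ for every $k$.

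\emph{Step 2: passage to the formal fiber.}
By Step 1, the object to which we apply the Hall product in (\ref{eq:Ups}) is supported over the single point $(S_m^t,\ldots,S_m^t,R')$. So its Hall product is supported over $R$, and by (F1) we may compute it on the formal fiber at $R$.

Fixed and attracting stacks commute with this base change~\cite[Section~3.4]{Tod}. Under Lemma~\ref{lem:local}, the component of the fixed stack which contains the above point belongs to the one parameter subgroup $\lambda$ of $\GL(U)\subset G_R$ used in (\ref{eq:BW}). This component is
\[
\left[(\widehat{N}_R^{\lambda=0}\times F_{R'})/((\C^{\ast})^l\times G_{R'})\right],
\]
and $(\C^{\ast})^l$ acts trivially on the underlying space. The line bundle $\chi_0$ on the $i$-th copy of $\mM^{\theta}(s_m)$ becomes the character $U_i$. An iterated extension of the type considered is $\theta$-semistable if and only if all its factors are. Hence the Hall product on the semistable stacks is the restriction of $\Ind_{\lambda}$ for the whole formal fiber.

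By (\ref{eq:h}), we can write $N_R=L\oplus L^{\vee}$ with
\begin{equation}\label{eq:L}
L=L'\oplus(U\otimes L'')\oplus\End(U)^{\oplus h},
\end{equation}
where $L'$ and $L''$ are representations of $G_{R'}$. We take the natural pairing as $q$ in Lemma~\ref{lem:local}.

Consider the factorizations of $(\C^{\ast})^l$-weight zero on the semistable part of the fixed stack. There are two equivalences onto this category. One is $P\mapsto(K^t)^{\boxtimes l}\boxtimes\widetilde{P}$, defined on $\dD_{R'}^{\theta_-}$. The other is $\Phi^{\lambda}$, defined on $\MF(\Gr_{R'},0)$. Comparing them gives an equivalence
\[
\Theta\colon\dD_{R'}^{\theta_-}\stackrel{\sim}{\to}\MF(\Gr_{R'},0),
\]
which does not depend on $J$. Since $\Phi^{\lambda}$ commutes with twisting by characters, $\Upsilon_J^t(P)$ corresponds to the restriction of
\begin{equation}\label{eq:localUps}
\Ind_{\lambda}\Phi^{\lambda}\Big(\bigotimes_{i=1}^lU_i^{j_i+(2i-1)h}\boxtimes\Theta(P)\Big)
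\end{equation}
to the $\theta_+$-stable locus.

\emph{Step 3: computation of the Hall product.}
We have $\End(U)^{\lambda>0}=\bigoplus_{i<i'}U_i\otimes U_{i'}^{\vee}$. So (\ref{eq:L}) gives
\[
\det(L^{\lambda>0})^{\vee}=\det(U\otimes L'')^{\vee}\otimes\bigotimes_{i=1}^lU_i^{(2i-1-l)h}=\kappa^{-1}\otimes\bigotimes_{i=1}^lU_i^{(2i-1)h},
\]
where $\kappa=\det(U\otimes L'')\otimes(\det U)^{lh}$ is a character of $G_R$. All weights of $\lambda$ on $F_R$ are non-negative. Therefore the attracting stack of $[F_R/G_R]$ is the bundle of complete flags of $U$ over $[F_R/G_R]$. By (\ref{eq:Kn}), the projection formula and (\ref{eq:BW}), the object (\ref{eq:localUps}) is isomorphic to
\[
\Phi\left((\Sigma^JU\boxtimes\Theta(P))\otimes\kappa\right)[\dim L^{\lambda>0}].
\]
The representation $U$ restricts to $\qQ$ on $\Gr_R$, and $\Phi$ induces an equivalence $\MF(\Gr_R,0)\simeq\dD_R^{\theta_+}$. Hence the functor
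\[
\fF\otimes P\mapsto\Phi\left((\fF\boxtimes\Theta(P))\otimes\kappa\right)[\dim L^{\lambda>0}]
\]
is the required equivalence.
\end{proof}

\subsection{Exceptional collections and Euler forms}\label{subsec:Euler}
The category $\dD_0^t(v)$ is zero for $v\ne0$, and is $\MF(\mathrm{pt},0)$ for $v=0$. For a sequence $I=(I_k\subset[k])_{1\le k\le m}$ with $\sum_k|I_k|s_k=v$, we set
\[
E_I:=\Upsilon_{I_m}\circ\cdots\circ\Upsilon_{I_1}(\oO_{\A^1})\in\dD_m(v;c(I)).
\]
We order these sequences by comparing $I_k$ at the largest $k$ where they differ.

\begin{cor}\label{cor:main}
For every $t$, the objects $E_I^t$ form a full exceptional collection of $\dD_m^t(v)$, with
\[
\chi(E_I^t,E_{I'}^t)=\prod_kb_k(I_k,I'_k),
\]
and the formula (\ref{intro:chi}) holds. For $t\ne0$, there is an equivalence $\dD_m^t(v)\simeq\bigoplus_R\MF(\Gr_R,0)$ which sends $E_I^t$ to $\boxtimes_k\Sigma^{I_k}\qQ$.
\end{cor}

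\begin{proof}
For $t\ne0$, all the assertions follow by induction on $m$ from Theorem~\ref{thm:split}, Kapranov's theorem and (\ref{eq:Kap}). For $t=0$, the objects form a full exceptional collection by Theorem~\ref{thm:Toda}. By Lemma~\ref{lem:constant}, the number $\chi(E_I^t,E_{I'}^t)$ is independent of $t$. This gives the first formula at $t=0$. It also gives (\ref{intro:chi}) when $P$ and $P'$ belong to the exceptional collections in the chamber $C_{m-1}$. The general case follows, since their classes generate the Grothendieck groups.
\end{proof}

Taking $v=(n,n-\beta)$ and $m\gg0$, we obtain Theorem~\ref{intro:PT}.

\begin{proof}[Proof of Corollary~\ref{intro:refined}]
By Theorem~\ref{intro:PT}~(3), the operator $\mathsf{S}$ is conjugate to the sum of the Serre operators of the varieties $Y=\prod_m\Gr(m,l_m)$. We have $\dim Y\equiv\sum_ml_m(m-1)=n-\beta$ modulo $2$. So under the Chern character, $(-1)^{n+\beta}\mathsf{S}$ acts on $H^{\ast}(Y,\mathbb{Q})$ as multiplication by $e^{-c_1(Y)}$.

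The class $c_1(Y)$ is ample. By the hard Lefschetz theorem, the contribution of $Y$ to $(-1)^{n+\beta}P_{n,\beta}(y)$ is its symmetrized Poincar\'e polynomial. For $\Gr(m,l)$, this polynomial is the coefficient of $\xi^l$ in $\prod_{x=0}^{m-1}(1+y^{2x-m+1}\xi)$. We substitute $\xi=-(-q)^mz$ and take the product over $m$.
\end{proof}

\subsection{Indecomposability of categorical PT invariants}\label{subsec:nonsplit}
We write $\cDT=\cDT(P_n(X,\beta))$. For $c\in\C$, let $K^{(c)}\subset K_0(\cDT)$ be the span of the classes $[E_I^0]$ with $c(I)=c$. By Theorem~\ref{intro:PT}, the group $K_0(\cDT)$ is the orthogonal sum of the $K^{(c)}$, and $\chi$ is non-degenerate on each of them.

\begin{prop}\label{prop:exc}
The class of any exceptional object $F\in\cDT$ lies in a single $K^{(c)}$.
\end{prop}

\begin{proof}
We deform $F$ to second order in $t$. Let $(\mathsf{A},d)$ be the \v{C}ech dg-algebra of endomorphisms of $F$, in which $\mu$ is central. The cohomology of $\mathsf{A}$ is $\C$, so $\mu$ is cohomologous to a scalar. This scalar is the value of $\mu$ on the support of $F$, which is zero by Lemma~\ref{lem:proper}. So $\mu=da$ for an odd element $a$.

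We have $d(a^2)=\mu a-a\mu=0$. Hence $a^2+db=c$ for some odd $b$ and some $c\in\C$. The element $\delta=ta+t^2b$ satisfies
\[
d\delta+\delta^2\equiv t\mu+ct^2\pmod{t^3}.
\]

Let $\mathsf{C}$ be the \v{C}ech complex of $\mathcal{H}om(F\otimes\C[t],E_I)$ on $M\times\A^1$. It is a right $\mathsf{A}$-module, flat over $\C[t]$, and its differential satisfies $d^2=t\mu+c(I)t^2$. Put $d'\phi=d\phi-(-1)^{|\phi|}\phi\delta$. Then
\[
d'^2\phi=d^2\phi-\phi(d\delta+\delta^2)\equiv(c(I)-c)t^2\phi\pmod{t^3}.
\]
The complex $\mathsf{C}/t\mathsf{C}$ computes $\Hom^{\ast}(F,E_I^0)$. By Lemma~\ref{lem:Bockstein}, we have $\chi(F,E_I^0)=0$ whenever $c(I)\ne c$. Therefore $[F]\in K^{(c)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:nonsplit}]
(1) Suppose that $\cDT=\mathcal{A}_1\oplus\mathcal{A}_2$ with both summands non-zero. Each $E_I^0$ lies in one of them, so each $\mathcal{A}_i$ is generated by finitely many objects. Let $Z_i$ be the union of their supports. By (F3), the non-empty closed sets $Z_1$ and $Z_2$ cover $P_n(X,\beta)$. By Lemma~\ref{lem:connected} they have a common point $x$.

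Both components of $\oO_x$ are then non-zero. This gives a non-trivial central even idempotent in the Clifford algebra $\Hom^{\ast}(\oO_x,\oO_x)$. That is impossible, because a Clifford algebra is a simple superalgebra modulo a nilpotent ideal.

(2) We first check that $c(I)$ takes at least two values on $\mathbb{I}_{n,\beta}$. Let $m_1\le\cdots\le m_{\beta}$ be the first $\beta$ terms of $1,2,2,3,3,3,\ldots$, and put $r=n-n_{\beta}\ge2$. In each of the two sequences
\[
(m_1,\ldots,m_{\beta-1},m_{\beta}+r),\qquad(m_1,\ldots,m_{\beta-2},m_{\beta-1}+1,m_{\beta}+r-1),
\]
every value $m$ occurs at most $m$ times. So their multiplicities are the numbers $|I_m|$ for two elements $I\in\mathbb{I}_{n,\beta}$. The corresponding values of $c$ differ by $m_{\beta}+r-1-m_{\beta-1}>0$.

The classes of a full exceptional collection generate $K_0(\cDT)$. By Proposition~\ref{prop:exc}, its members are therefore distributed among at least two of the groups $K^{(c)}$. By (1), there are two members $F,F'$ in different groups with $\Hom^{\ast}(F,F')\ne0$. On the other hand, $\chi(F,F')=0$.
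\end{proof}

\section{Some technical lemmas}
In this section, we prove the lemmas that were postponed above.

\subsection{Euler characteristics in a family}
\begin{lem}\label{lem:Bockstein}
Let $\mathsf{C}$ be a $\Z/2$-graded flat $\C[t]/(t^3)$-module, with an odd endomorphism $d$ such that $d^2=\kappa t^2$ for some $\kappa\in\C^{\ast}$. Then the even and odd cohomologies of $\mathsf{C}/t\mathsf{C}$ are isomorphic.
\end{lem}

\begin{proof}
Let $a\in\mathsf{C}$ be a cocycle modulo $t$, and write $da=tb$. By flatness, $b$ is determined modulo $t^2$, and $db\equiv\kappa ta\pmod{t^2}$. In particular $b$ is a cocycle modulo $t$. If $a=ta'$ we may take $b=da'$, and if $a=da'$ we may take $b=\kappa ta'$. So $a\mapsto b$ is a well-defined odd operator on the cohomology of $\mathsf{C}/t\mathsf{C}$. The congruence above shows that its square is $\kappa$.
\end{proof}

\begin{lem}\label{lem:constant}
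Let $\theta\in C_m$ be generic. Let $E$ and $E'$ be coherent factorizations of $w_t+ct^2$ and $w_t+c't^2$ on $M^{\theta}(v)\times\A^1$. Then $\chi(E^t,E'^t)$, computed in $\dD_m^t(v)$, is independent of $t$.
\end{lem}

\begin{proof}
Represent $E$ and $E'$ by vector bundles, and let $\mathsf{C}$ be the \v{C}ech complex of $\mathcal{H}om(E,E')$. It is flat over $\C[t]$, and $d^2=(c'-c)t^2$. The spaces $\Hom^{\ast}(E^t,E'^t)$ are finite dimensional by Lemma~\ref{lem:proper}.

Suppose that $c\ne c'$. For $t\ne0$ the two objects lie in different summands of $\dD_m^t(v)$, so $\chi=0$. For $t=0$ we have $\chi=0$ by Lemma~\ref{lem:Bockstein}.

Suppose that $c=c'$. The cohomology sheaves of $\mathcal{H}om(E,E')$ are coherent and supported on $Z$. By Lemma~\ref{lem:proper}, the $\C[t]$-modules $H^0(\mathsf{C})$ and $H^1(\mathsf{C})$ are finitely generated. The long exact sequence for multiplication by $t-t_0$ shows that $\chi(E^{t_0},E'^{t_0})$ is the difference of their ranks, for every $t_0$.
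\end{proof}

\subsection{Connectedness of PT moduli spaces}
\begin{lem}\label{lem:connected}
The scheme $P_n(X,\beta)$ is connected whenever it is non-empty.
\end{lem}

\begin{proof}
We may assume that $\beta\ge1$. For a Young diagram $\nu\subset\Z_{\ge0}^2$, let $C_{\nu}\subset X$ be the monomial thickening of $C$, so that $\oO_{C_{\nu}}=\bigoplus_{(i,j)\in\nu}\oO_C(i+j)$. For $|\nu|=\beta$, let $P_{\nu}\subset P_n(X,\beta)$ be the set of pairs $\oO_X\to F$ with image $\oO_{C_{\nu}}$. As $P_n(X,\beta)$ is projective, each connected component contains a fixed point of the torus $(\C^{\ast})^2$ acting on the fibers of $X\to\mathbb{P}^1$. So each component meets some $P_{\nu}$.

We claim that each non-empty $P_{\nu}$ is connected. The duality $\mathcal{E}xt^2(-,\oO_X)$ exhibits it as the image of the Quot scheme of subsheaves of $\omega_{C_{\nu}}$ of colength $n-\chi(\oO_{C_{\nu}})$. This Quot scheme is in turn the image of the scheme of chains of subsheaves with successive quotients of length one. The scheme of chains of length $k+1$ is proper over the product of $C$ with the scheme of chains of length $k$, and its fibers are non-empty projective spaces. By induction these schemes are connected, which proves the claim.

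Order the boxes $b=(i,j)$ first by $|b|=i+j$ and then by $i$. Let $\nu_0$ consist of the first $\beta$ boxes. Suppose that $P_{\nu}\ne\emptyset$ and $\nu\ne\nu_0$. Let $b$ be the last box in $\nu$, and let $b'<b$ be the first box outside $\nu$. Put $\nu^-=\nu\setminus\{b\}$ and $\nu'=\nu^-\cup\{b'\}$. Both are Young diagrams. If $\mathcal{I}$ is the ideal of $C_{\nu^-}$, then $\mathcal{I}|_C$ has the direct summand $\oO_C(|b|)\oplus\oO_C(|b'|)$.

Let $\mathcal{L}$ be the line bundle on $C$ with $\chi(\mathcal{L})=n-\chi(\oO_{C_{\nu^-}})$. Then $\deg\mathcal{L}\ge|b|\ge|b'|$. For a non-zero map $\mathcal{I}\to\mathcal{L}$, the push-out of $\mathcal{I}\to\oO_X$ is an extension $F$ of $\oO_{C_{\nu^-}}$ by $\mathcal{L}$, and $\oO_X\to F$ is a stable pair. This defines a morphism
\[
\mathbb{P}(\Hom(\mathcal{I},\mathcal{L}))\to P_n(X,\beta).
\]
The maps which factor through one of the two summands above give points of $P_{\nu}$ and of $P_{\nu'}$. So these two sets lie in the same connected component. After finitely many repetitions we reach $P_{\nu_0}$.
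\end{proof}

\subsection{General super-potentials}
\begin{lem}\label{lem:generic}
Let $Q$ be a symmetric quiver, and let $\mathcal{P}_D$ be the space of its super-potentials of degree at most $D$. For fixed $d$ and $D\gg0$, a general element of $\mathcal{P}_D$ is $d$-semisimple.
\end{lem}

\begin{proof}
Let $R$ be either a simple $Q$-representation $S_1$, or a sum $S_1\oplus S_2$ of two non-isomorphic simple ones, where each $S_i$ has total dimension at most $d$. These $R$ are parametrized by a smooth scheme $T$ of finite type, with tangent spaces $\bigoplus_i\Ext^1_Q(S_i,S_i)$. We first show that at each $R$ the following conditions hold for $D\gg0$:
\begin{itemize}
\item[(a)] the map $\mathcal{P}_D\to\bigoplus_i\Ext^1_Q(S_i,S_i)^{\vee}$, $W\mapsto d\Tr W|_R$, is surjective;
\item[(b)] some $W$ in its kernel has a non-degenerate Hessian on $\Ext^1_Q(R,R)$.
\end{itemize}

Let $\mathfrak{a}$ be the annihilator of $R$ in the path algebra $\C Q$. Then $\C Q/\mathfrak{a}=\prod_i\End(S_i)$, and
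\[
\mathfrak{a}/\mathfrak{a}^2\cong\bigoplus_{i,j}\Ext^1_Q(S_i,S_j)^{\vee}\otimes\Hom(S_i,S_j).
\]
The isomorphism sends an element of $\mathfrak{a}$ to its action on first order deformations of $R$. So for $a\in\mathfrak{a}$, the differential of $\Tr a$ at $R$ can be any linear form on $\bigoplus_i\Ext^1_Q(S_i,S_i)$. This gives (a).

For $a,a'\in\mathfrak{a}$, the function $\Tr(aa')$ is critical at $R$. Its quadratic term can be the product of any linear form on $\Ext^1_Q(S_i,S_j)$ with any linear form on $\Ext^1_Q(S_j,S_i)$. These two spaces have the same dimension, since $Q$ is symmetric. So a suitable sum of such products is non-degenerate, which gives (b).

The locus in $T$ where (a) and (b) hold is open and increases with $D$. Hence it is all of $T$ for $D\gg0$. By (a), the pairs $(R,W)$ such that $R$ is critical for $\Tr W$ form a vector bundle over $T$, whose total space has dimension $\dim\mathcal{P}_D$. By (b), the pairs with degenerate Hessian form a closed subset of smaller dimension. A general $W$ is not in the image of this subset. For such a $W$ and any critical $R\in T$, the kernel $\Ext^1_{(Q,W)}(R,R)$ of the Hessian vanishes.
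\end{proof}

\begin{thebibliography}{MMNS}

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[BKL]{BKL} J.~Bryan, S.~Katz and N.~C.~Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[BPT]{BPT} C.~Bu, T.~P\u{a}durariu and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[Dav]{Dav} B.~Davison, \emph{Refined invariants of flopping curves and finite-dimensional Jacobi algebras}, arXiv:1903.00659.

\bibitem[DH]{DH} D.~\v{Z}.~Djokovi\'c and G.~Hochschild, \emph{Semisimplicity of 2-graded Lie algebras, II}, Illinois J. Math. \textbf{20} (1976).

\bibitem[Dyc]{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

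\bibitem[GRVV]{GRVV} J.~Gomis, D.~Rodr\'iguez-G\'omez, M.~Van Raamsdonk and H.~Verlinde, \emph{A massive study of M2-brane proposals}, J. High Energy Phys. (2008), no.~9, 113.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HT]{HT} Z.~Hua and Y.~Toda, \emph{Contraction algebra and invariants of singularities}, Int. Math. Res. Not. (2018).

\bibitem[IKV]{IKV} A.~Iqbal, C.~Koz\c{c}az and C.~Vafa, \emph{The refined topological vertex}, J. High Energy Phys. (2009), no.~10, 069.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{On the derived category of coherent sheaves on Grassmann manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984).

\bibitem[Kin]{Kin} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[LP]{LP} K.~Lin and D.~Pomerleano, \emph{Global matrix factorizations}, Math. Res. Lett. \textbf{20} (2013).

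\bibitem[MR]{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem[MMNS]{MMNS} A.~Morrison, S.~Mozgovoy, K.~Nagao and B.~Szendr\H{o}i, \emph{Motivic Donaldson--Thomas invariants of the conifold and the refined topological vertex}, Adv. Math. \textbf{230} (2012).

\bibitem[NN]{NN} K.~Nagao and H.~Nakajima, \emph{Counting invariant of perverse coherent sheaves and its wall-crossing}, Int. Math. Res. Not. (2011).

\bibitem[NP]{NP} H.~Nastase and C.~Papageorgakis, \emph{Bifundamental fuzzy 2-sphere and fuzzy Killing spinors}, SIGMA \textbf{6} (2010).

\bibitem[Orl]{Orl} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011).

\bibitem[PaT1]{PaT1} T.~P\u{a}durariu and Y.~Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\C^3$ (part I)}, arXiv:2207.01899.

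\bibitem[PaT2]{PaT2} T.~P\u{a}durariu and Y.~Toda, \emph{The local categorical DT/PT correspondence}, arXiv:2211.12178.

\bibitem[PaT3]{PaT3} T.~P\u{a}durariu and Y.~Toda, \emph{Quasi-BPS categories for symmetric quivers with potential}, arXiv:2309.08425.

\bibitem[PT]{PT} R.~Pandharipande and R.~P.~Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009).

\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{Non-commutative Donaldson--Thomas invariants and the conifold}, Geom. Topol. \textbf{12} (2008).

\bibitem[Tod]{Tod} Y.~Toda, \emph{Categorical wall-crossing formula for Donaldson--Thomas theory on the resolved conifold}, Geom. Topol. \textbf{28} (2024), arXiv:2109.07064.

\end{thebibliography}

\end{document}
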